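\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\title{A Short Proof of the Fertonani--Duman Bounds on the Capacity of the Binary Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fertonani and Duman bounded the capacity of the binary deletion channel by the capacities of four genie-aided systems, which they evaluated by numerical optimization over blocks of up to $2^{17}$ input words. We prove their numerical bounds without any optimization. A closed-form expression, valid for every deletion probability $d$, is at least as tight as all 27 values in their table and improves both of their limiting results. Its proof uses the chain rule, a telescoping sum, a tangent line, and one scalar inequality, and it can be checked with a pocket calculator. In its simplest case the bound reads $C\le(1-d)\log_2\left(1+d^d/(1+d)^{1+d}\right)$. We also give a short common derivation of the four genie-aided inequalities.
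\end{abstract}

\section{Introduction}

The binary deletion channel removes each bit of an input $X=(X_1,\dots,X_N)$ independently with probability $d\in(0,1)$ and outputs the string $Y$ of surviving bits. We write $p=1-d$. The capacity, in bits per input bit, is \cite{Do67}
\begin{equation}
C=\lim_{N\to\infty}\frac1N\max_{P(X)}I(X;Y)\;.
\end{equation}

The main result of Fertonani and Duman \cite{FD} has three parts.
\begin{itemize}
\item[(A)] The capacity is at most each of four quantities $C_1,\dots,C_4$, which are defined through capacities of finite channels and are recalled in Section~\ref{s:genie}.
\item[(B)] At 27 values of $d$, the capacity is at most the number attributed to \cite{FD} in Table~\ref{tab:upper}.
\item[(C)] We have $\liminf_{d\to0^+}(1-C)/d\ge4.19$ and $\limsup_{d\to1^-}C/(1-d)\le0.49$.
\end{itemize}
Part (A) is a short argument. The difficulty lies in (B) and (C), which carry the improvement over earlier bounds \cite{DMP}. They are obtained in \cite{FD} by running the Blahut--Arimoto algorithm (BAA) on channels with up to $2^{17}$ inputs, and $2^{22}$ inputs for the constant $4.19$.

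As far as we know, every later proof of bounds as strong as (B) also relies on a large computation. The high-deletion constant $0.4143$ of \cite{Da11,RD15} starts from the numbers in \cite{FD}, and the constants $0.3745$ and $0.3578$ of \cite{RC23,PR26} come from larger runs of the BAA. Soysal \cite{So26} proves $C\le p/4$ for $d\ge0.65$ with a certificate of $2^{33}$ inequalities. Papailiopoulos \cite{Pa26} determines $C$ to within $0.0095$ bits, also with computer assistance. Among the analytic results, those of \cite{KMS,KM} concern the limit $d\to0^+$. Cheraghchi's explicit bound \cite{Ch19}, about $0.694p$ for $d\ge1/2$, is weaker than (B) throughout that range.

This paper proves (A), (B), and (C), and replaces the computation behind (B) and (C) by a formula. We show that, for every input word, the output entropy is at least a weighted sum of two expected counts, up to a constant: the number of output runs, and the number of output runs longer than one bit. A run-length description of the output costs that same weighted sum plus a fixed amount per received bit. The two sums cancel in the mutual information.

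Several ingredients are known. Bounding capacity through a reference law on output runs goes back to \cite{DMP} and is developed in \cite{Ch19}. The closest work is \cite{So26}, which bounds the entropy added by each input bit through a short prefix of the subsequent output, and then makes the local bounds telescope with a potential. Our first inequality in Lemma~1 is that step, and related estimates appear in \cite{Pa26}. What we add is Lemmas~2 and~3 and the convexity argument of Section~\ref{s:closed}. They provide an explicit potential in one real variable, where \cite{So26} uses a table of $2^{26}$ values. Our bound is numerically weaker than those of \cite{So26,Pa26}; its merit is the short proof.

Section~\ref{s:aux} introduces an auxiliary process and proves three lemmas. Section~\ref{s:closed} derives the closed-form bound. Section~\ref{s:genie} proves (A), Section~\ref{s:disc} deduces (B) and (C), and Section~\ref{s:conc} concludes.

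\section{A Useful Auxiliary Process}\label{s:aux}

In this section and the next, entropies are in nats, $h(\cdot)$ is the binary entropy function, and $D(r\|u)$ is the divergence between Bernoulli laws of means $r$ and $u$. Besides the chain rule and data processing, we use only Gibbs' inequality \cite{CT}: for a probability vector $P$ and non-negative weights $Q$ of total mass $Z$,
\begin{equation}\label{e:gibbs}
\sum_jP_j\ln(P_j/Q_j)\ge-\ln Z\ge1-Z\;.
\end{equation}

Fix an input word $x_1\cdots x_N$. Let $B_i=1$ if the $i$-th bit survives and $B_i=0$ otherwise. To avoid end effects, we append a zero to the output. Thus, let $\bar Y_i$ consist of the survivors among $x_{i+1},\dots,x_N$, followed by a zero, and let $\bar Y=\bar Y_0$. For $1\le i\le N$, let $K_i$ be the number of consecutive symbols equal to $x_i$ at the start of $\bar Y_i$, and define
\[
r_i=P(K_i=0)\;,\qquad s_i=P(K_i=1)\;.
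\]
The variables $K_i$ and $B_i$ are independent. A surviving bit $i$ is last in its run of $\bar Y$ exactly when $K_i=0$, and next to last exactly when $K_i=1$. Hence, if $\bar Y$ has $n_1$ runs, of which $n_2$ have length at least two, then
\begin{equation}\label{e:counts}
E[n_1]=1+p\sum_ir_i\;,\qquad E[n_2]=p\sum_is_i\;.
\end{equation}

\textit{Lemma 1:} Let $v_i=s_i/(1-r_i)$, with $v_i=1$ if $r_i=1$, and let $u_i=(pr_i+ds_i)/(1-dr_i)$. For the fixed input word,
\begin{align}
H(Y)&\ge\sum_iI(B_i;B_i+K_i)\nonumber\\
&\ge\sum_i\Big[h(dr_i)-d\,h(r_i)+p\,D(r_i\|u_i)+d(1-r_i)D(v_i\|u_i)\Big]\;.\label{e:l1}
\end{align}

\textit{Proof:} Given $B_1,\dots,B_{i-1}$, the strings $Y$ and $\bar Y_{i-1}$ determine each other, and the pair $(B_i,\bar Y_{i-1})$ is independent of $B_1,\dots,B_{i-1}$. The chain rule therefore gives
\[
H(Y)=I(B_1,\dots,B_N;Y)=\sum_iI(B_i;\bar Y_{i-1})\;.
\]
The number of consecutive symbols equal to $x_i$ at the start of $\bar Y_{i-1}$ is $S=B_i+K_i$. Data processing gives the first inequality.

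For the second, we observe only whether $S=0$ and, if not, whether $S=1$. The first observation carries $h(dr_i)-d\,h(r_i)$ nats about $B_i$. The event $S>0$ splits into $\{B_i=1\}$ and $\{B_i=0,K_i>0\}$, of probabilities $p$ and $d(1-r_i)$. The conditional probability of $S=1$ is $r_i$ on the former, $v_i$ on the latter, and $u_i$ on their union. The second observation thus contributes the two divergence terms. \hfill$\blacksquare$

\textit{Lemma 2:} If $\phi(r)=\phi(1-r)$ on $[0,1]$, then
\begin{equation}\label{e:l2}
\sum_i\big[\phi(r_i)-\phi(dr_i)\big]=\phi(r_N)-\phi(dr_1)\;.
\end{equation}

\textit{Proof:} The first symbol of $\bar Y_{i-1}$ differs from $x_i$ with probability $dr_i$. So $r_{i-1}=dr_i$ if $x_{i-1}=x_i$, and $r_{i-1}=1-dr_i$ otherwise. In both cases $\phi(r_{i-1})=\phi(dr_i)$, and the sum telescopes. \hfill$\blacksquare$

The last lemma bounds the divergence terms in (\ref{e:l1}) and does not involve $d$. It is needed only for the twelve rows of Table~\ref{tab:upper} with $0.10\le d\le0.65$. Define
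\[
b=\ln\frac73\;,\qquad\kappa=\frac8{13}\;,\qquad\psi(r)=-r\ln r-r(1-r)\;.
\]

\textit{Lemma 3:} For all $r,u,v\in[0,1]$,
\begin{equation}\label{e:l3}
2D(r\|u)+(1-r)D(v\|u)\ge b(1-r)(v-r)-\kappa\psi(r)\;.
\end{equation}

\textit{Proof:} The case $r=1$ is trivial, so let $t=1-r>0$. Put $a=4/7$ and $y=2t/(7-4t)\le2/3$. Let $\Lambda(z)=-\ln(1-z)-z=\sum_{k\ge2}z^k/k$, so that $\psi(r)=r\Lambda(t)$.

By (\ref{e:gibbs}) with weights $(e^bu,1-u)$, we have $D(v\|u)\ge bv-\ln(1+4u/3)$. Bounding this logarithm by its tangent at $u=r$, and using $1+4r/3=e^b(1-at)$, we get
\[
t\,D(v\|u)\ge bt(v-r)-t\big[bt+\ln(1-at)\big]-2y(u-r)\;.
\]
Next, the weights $u(1-ty)$ and $(1-u)(1+ry)$ have total mass $1-y(u-r)$. So (\ref{e:gibbs}) gives
\[
D(r\|u)\ge y(u-r)-r\Lambda(ty)-t\Lambda(-ry)\ge y(u-r)-rt\Lambda(y)\;,
\]
where we used $\Lambda(zy)\le z^2\Lambda(y)$ for $|z|\le1$. When we add twice the second bound to the first, $u$ cancels. This proves (\ref{e:l3}) for $r=0$. For $r>0$, it remains to show that
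\begin{equation}\label{e:series}
\frac{t\big[bt+\ln(1-at)\big]}{1-t}+2t\Lambda(y)\le\kappa\Lambda(t)\;,\qquad0<t<1\;.
\end{equation}

We have $b=\sum_{j\ge1}a^j/j$ and $1-y=(1-6t/7)/(1-at)$. Hence the left side of (\ref{e:series}) is $\sum_{k\ge2}c_kt^k$, with
\[
c_k=\sum_{j\ge k}\frac{a^j}{j}+\frac{2\big[(6/7)^{k-1}-a^{k-1}\big]}{k-1}-a^{k-1}\;.
\]
The sum over $j$ is at most $4a^{k-1}/(3k)\le a^{k-1}$. For $k\ge10$ it follows that $kc_k\le\frac{20}{9}(6/7)^9<0.56<\kappa$. The remaining differences, rounded down, are
\[
\begin{array}{c|cccccccc}
k&2&3&4&5&6&7&8&9\\\hline
10^4(\kappa/k-c_k)&318&108&-55&-107&-88&-37&24&82
\end{array}
\]
The negative entries add up to $-287$. Since $t^k\le t^2$, the term $k=2$ outweighs them, and (\ref{e:series}) follows. \hfill$\blacksquare$

\section{The Closed-Form Upper Bound}\label{s:closed}

Choose any $\tau$ with $0\le\tau\le\min\{d/p,1/2\}$. Set $\mu=b\tau$, $\theta=\kappa\tau$, and
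\begin{equation}\label{e:alpha}
\alpha=(1+d)\ln(1+d)-d\ln d-\theta\ln(1+d)-\frac{(\mu-\theta)d}{1+d}\;.
\end{equation}

\textit{Theorem:} For every $d\in(0,1)$,
\begin{equation}\label{e:main}
C\le(1-d)\log_2\lambda\;,\qquad
\lambda=\frac{1+e^{-\alpha}+\sqrt{(1-e^{-\alpha})^2+4e^{-\alpha-\mu}}}{2}\;.
\end{equation}
In particular, the choice $\tau=0$ gives
\begin{equation}\label{e:simple}
C\le(1-d)\log_2\left(1+\frac{d^d}{(1+d)^{1+d}}\right)\;.
\end{equation}

\textit{Proof:} Below, $O(1)$ denotes a quantity bounded uniformly in $N$ and in the input. We first show that every fixed input word satisfies
\begin{equation}\label{e:noise}
H(Y)\ge p\sum_i(\alpha r_i+\mu s_i)-O(1)\;.
\end{equation}
Since $p\ge2p\tau$ and $d\ge p\tau$, Lemma~3 shows that the two divergence terms in (\ref{e:l1}) add up to at least $p\mu[s_i-r_i(1-r_i)]-p\theta\psi(r_i)$. When $\tau=0$, this says only that they are non-negative. By Lemma~2, adding $\theta[h(r_i)-h(dr_i)]$ to each summand changes the sum by $O(1)$. Therefore
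\begin{equation}\label{e:sumF}
H(Y)\ge\sum_i\big[F(r_i)+p\mu s_i\big]-O(1)\;,
\end{equation}
where
\[
F(r)=(1-\theta)h(dr)-(d-\theta)h(r)-p\theta\psi(r)-p\mu r(1-r)\;.
\]

The key point is that $F(r)/r$ is convex. Insert the expansion
\[
h(z)=-z\ln z+z-\sum_{k\ge2}\frac{z^k}{k(k-1)}\;.
\]
The terms in $r\ln r$ cancel, because $(1-\theta)d-(d-\theta)=p\theta$. We are left with
\[
\frac{F(r)}{r}=(\text{an affine function of }r)+\sum_{k\ge3}\frac{d-\theta-(1-\theta)d^k}{k(k-1)}\,r^{k-1}\;.
\]
All coefficients of the series are non-negative provided that $\theta\le(d+d^2)/(1+d+d^2)$. For $d\ge1/3$, the right side of this condition is at least $4/13\ge\theta$. For $d\le1/3$, the condition follows from $\theta\le\kappa d/p$ and $\kappa\le(1-d^2)/(1+d+d^2)$.

We take the tangent to $F(r)/r$ at $\rho=1/(1+d)$. Since $d\rho=1-\rho$, we have $h(d\rho)=h(\rho)$. Also, $h(\rho)/\rho=(1+d)\ln(1+d)-d\ln d$. Together these give $F(\rho)/\rho=p\alpha$. If $c$ is the slope of the tangent, then
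\[
F(r)\ge p\alpha r+c\,r(r-\rho)\;,\qquad0\le r\le1\;.
\]
For $\phi(r)=r(1-r)$ we have $\phi(r)-\phi(dr)=-(1-d^2)\,r(r-\rho)$. A second use of Lemma~2 thus gives $\sum_ir_i(r_i-\rho)=O(1)$, and (\ref{e:noise}) follows from (\ref{e:sumF}).

Now let $X$ have any distribution. Averaging (\ref{e:noise}) and using (\ref{e:counts}), we obtain
\begin{equation}\label{e:cond}
H(Y|X)\ge E[\alpha n_1+\mu n_2]-O(1)\;.
\end{equation}
To bound $H(Y)$, give a run of length one the weight $e^{-\alpha}\lambda^{-1}$, and a run of length $\ell\ge2$ the weight $e^{-\alpha-\mu}\lambda^{-\ell}$. These weights sum to one, because $\lambda>1$ and $(\lambda-e^{-\alpha})(\lambda-1)=e^{-\alpha-\mu}$. Give each non-empty string the product of the weights of its runs. The strings with at most $N+1$ runs then have total weight $2(N+1)$. The mean length of $\bar Y$ is $pN+1$, so (\ref{e:gibbs}) yields
\begin{equation}\label{e:out}
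H(Y)=H(\bar Y)\le(pN+1)\ln\lambda+E[\alpha n_1+\mu n_2]+\ln(2N+2)\;.
\end{equation}
Subtracting (\ref{e:cond}) from (\ref{e:out}) gives $I(X;Y)\le pN\ln\lambda+\ln(2N+2)+O(1)$, which proves (\ref{e:main}). For $\tau=0$ we have $\lambda=1+e^{-\alpha}$, which gives (\ref{e:simple}). \hfill$\blacksquare$

\section{The Four Genie-Aided Upper Bounds}\label{s:genie}

We now prove (A). The side information is that of \cite{FD}, and we only condense the argument. Nothing in this section is needed for (B) or (C). Information is measured in bits.

Let $f(L,R)$ be the capacity of the channel that keeps a uniformly random set of $R$ out of $L$ input bits, in order. Let $w(L,R)=\binom LRd^{L-R}p^R$. For integer parameters $D\ge0$, $R\ge0$, and $L\ge1$, respectively, the bounds are
\begin{align*}
C_1&=\frac{d^2}{D+1}\sum_{\ell\ge D}f(\ell,\ell-D)\,w(\ell,\ell-D)\;,&
C_2&=\frac{p^2}{R+1}\sum_{\ell\ge R}\big[f(\ell,R)+1\big]w(\ell,R)\;,\\
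C_3&=\frac1L\sum_{m=0}^Lf(L,m)\,w(L,m)\;,&
C_4&=\frac1L\max_{P(X)}I(X;Y)\Big|_{N=L}\;.
\end{align*}

All four follow from one observation. Let $G$ be independent of $X$. Suppose that, given $G$, the input is cut into blocks that cross independent channels of capacities $\gamma_j$, and that the block outputs determine $Y$. Then
\begin{equation}\label{e:genie}
I(X;Y)\le I(X;Y|G)\le E\Big[\sum_j\gamma_j\Big]\;.
\end{equation}
Indeed, the first inequality uses $I(X;G)=0$. The second is data processing together with the additivity of capacity over independent channels \cite{CT}.

Cutting every $L$ bits, with $G$ constant, gives $C\le C_4$. Taking a single block of $L$ bits, with $G$ the number of survivors, gives $C_4\le C_3$.

For the other two bounds, extend the deletion pattern to an infinite sequence, and let $G$ list the cuts.
\begin{itemize}
\item Cut after every $(D+1)$-th deletion. A block has length $\ell+1$ with probability $d\,w(\ell,\ell-D)$, and its capacity is then $f(\ell,\ell-D)$. The mean length is $(D+1)/d$.
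\item Cut after every $(R+1)$-th survivor. A block has length $\ell+1$ with probability $p\,w(\ell,R)$, and its capacity is then $f(\ell,R)+1$. The mean length is $(R+1)/p$.
\end{itemize}
In both cases the blocks are independent and identically distributed. The renewal-reward theorem \cite{Ro96} states that the expected reward of the blocks completed by time $N$, divided by $N$, tends to the mean reward divided by the mean length. With capacity as the reward, this limit is $C_1$ or $C_2$. With length as the reward, the theorem shows that the last, incomplete block contains $o(N)$ input bits on average, so it adds only $o(N)$ to (\ref{e:genie}). Hence $C\le C_1$ and $C\le C_2$.

The truncated forms $C_1^*$ and $C_2^*$ of \cite{FD} replace the tails of the two series using the inequalities
\[
\delta(\ell+1)\ge\Big(1-\frac D{\ell+1}\Big)\delta(\ell)\;,\qquad f(\ell+1,R)\le f(\ell,R)\;,
\]
where $\delta(\ell)=\ell-D-f(\ell,\ell-D)$. The first follows from (\ref{e:genie}) when $G$ tells whether the last bit is deleted; if it is, we bound the capacity by the output length. The second is data processing, since one uniformly chosen bit can be deleted first.

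\section{Discussions on the Upper Bounds}\label{s:disc}

Table~\ref{tab:upper} evaluates (\ref{e:main}) with $\tau=\min\{d/p,1/2\}$. Every entry is at most the corresponding entry of \cite{FD}, which proves (B). The two rows that agree to three decimals are strict improvements on the printed values: the bound is below $0.4903$ at $d=0.20$ and below $0.4197$ at $d=0.25$. The simpler formula (\ref{e:simple}), which does not need Lemma~3, already suffices for the fifteen rows with $d\le0.05$ or $d\ge0.70$.

\begin{table}[t]
\centering
\begin{tabular}{||c|c|c|c||c|c|c|c||}
\hline\hline
$d$&$\alpha$&Bound (\ref{e:main})&From \cite{FD}&$d$&$\alpha$&Bound (\ref{e:main})&From \cite{FD}\\
\hline\hline
0.01&0.0560&0.948&0.963&0.55&0.8321&0.181&0.187\\
0.02&0.0981&0.907&0.926&0.60&0.8704&0.156&0.165\\
0.03&0.1349&0.870&0.891&0.65&0.9065&0.132&0.144\\
0.04&0.1682&0.837&0.858&0.70&0.9407&0.109&0.126\\
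0.05&0.1989&0.806&0.826&0.75&0.9732&0.088&0.108\\
0.10&0.3262&0.677&0.689&0.80&1.0041&0.069&0.091\\
0.15&0.4248&0.575&0.579&0.85&1.0337&0.050&0.073\\
0.20&0.5030&0.491&0.491&0.90&1.0619&0.033&0.049\\
0.25&0.5643&0.420&0.420&0.95&1.0890&0.016&0.025\\
0.30&0.6101&0.360&0.362&0.96&1.0943&0.013&0.020\\
0.35&0.6502&0.311&0.315&0.97&1.0996&0.010&0.015\\
0.40&0.7009&0.274&0.275&0.98&1.1048&0.007&0.010\\
0.45&0.7478&0.240&0.241&0.99&1.1099&0.004&0.005\\
0.50&0.7914&0.210&0.212&&&&\\
\hline\hline
\end{tabular}
\caption{Upper bounds on $C$, in bits. The values of (\ref{e:main}) are rounded up.}
\label{tab:upper}
\end{table}

The limiting cases also follow from (\ref{e:simple}). As $d\to0^+$, we have $\alpha\sim d\ln(1/d)$ and $\ln(1+e^{-\alpha})=\ln2-\alpha/2+O(\alpha^2)$. Hence
\[
1-C\ge\Big(\frac12-o(1)\Big)\,d\log_2\frac1d\;,
\]
and $(1-C)/d$ eventually exceeds $4.19$, or any other constant. The sharp coefficient is known to be $1$ in place of $1/2$ \cite{KMS,KM}. As $d\to1^-$, we obtain
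\[
\limsup_{d\to1^-}\frac{C}{1-d}\le\log_2\frac54<0.322\;.
\]
This proves (C). With $\tau=1/2$, the last constant improves to $0.3061$. Both values are below the constant $0.3578$ obtained with the BAA in \cite{PR26}, and above the constant $1/4$ of \cite{So26}.

We have proved (B) and (C) directly as statements about $C$, without recomputing the auxiliary capacities of \cite{FD}. The lower bounds given there as a by-product are outside the scope of this paper.

\section{Conclusions}\label{s:conc}

We have reproved the upper bounds of Fertonani and Duman, with equal or better constants and without the BAA. The dependence on the input is handled by a single fact: the probability that a surviving bit ends its output run evolves by $r\mapsto dr$ or $r\mapsto1-dr$. The only numerical steps left are eight series coefficients and the evaluation of the final formula.

\begin{thebibliography}{99}
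\bibitem{Do67} R.~L. Dobrushin, ``Shannon's theorems for channels with synchronization errors,'' \emph{Probl. Inf. Transm.}, vol.~3, no.~4, 1967.
\bibitem{FD} D.~Fertonani and T.~M. Duman, ``Novel bounds on the capacity of the binary deletion channel,'' arXiv:0810.0785, 2008; \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6, 2010. Numerical values are quoted from the preprint.
\bibitem{DMP} S.~Diggavi, M.~Mitzenmacher, and H.~D. Pfister, ``Capacity upper bounds for the deletion channel,'' in \emph{Proc. IEEE ISIT}, 2007.
\bibitem{Da11} M.~Dalai, ``A new bound on the capacity of the binary deletion channel with high deletion probabilities,'' arXiv:1004.0400, 2010.
\bibitem{RD15} M.~Rahmati and T.~M. Duman, ``Upper bounds on the capacity of deletion channels using channel fragmentation,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, pp.~146--156, 2015.
\bibitem{RC23} I.~Rubinstein and R.~Con, ``Improved upper and lower bounds on the capacity of the binary deletion channel,'' arXiv:2305.07156, 2023.
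\bibitem{PR26} M.~Pinto and J.~Ribeiro, ``Improved capacity upper bounds for the deletion channel using a parallelized Blahut-Arimoto algorithm,'' arXiv:2604.05867, 2026.
\bibitem{So26} \"O.~Soysal, ``A new upper bound on the binary deletion channel capacity,'' arXiv:2609.13351, 2026.
\bibitem{Pa26} D.~Papailiopoulos, ``Binary deletion channel capacity to within one hundredth of a bit,'' arXiv:2609.19412, 2026.
\bibitem{KMS} A.~Kalai, M.~Mitzenmacher, and M.~Sudan, ``Tight asymptotic bounds for the deletion channel with small deletion probabilities,'' in \emph{Proc. IEEE ISIT}, 2010.
\bibitem{KM} Y.~Kanoria and A.~Montanari, ``On the deletion channel with small deletion probability,'' in \emph{Proc. IEEE ISIT}, 2010.
\bibitem{Ch19} M.~Cheraghchi, ``Capacity upper bounds for deletion-type channels,'' \emph{J. ACM}, vol.~66, no.~2, 2019; arXiv:1711.01630.
\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.
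\bibitem{Ro96} S.~M. Ross, \emph{Stochastic Processes}, 2nd~ed. Wiley, 1996, Sec.~3.6.
\end{thebibliography}

\end{document}
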